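\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\rO}{\mathrm{O}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Global Conservation Relations]{Global Conservation Relations for Theta Lifting of Quaternionic Unitary Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{theta lift; first occurrence; Hasse principle; cuspidal multiplicity}

\begin{abstract}
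The Hasse principle fails for quaternionic skew-Hermitian spaces, and the known non-vanishing criterion for global theta lifts does not separate locally isometric spaces. This article determines which of them receive a given cuspidal representation and proves global conservation relations for the first occurrences. It also computes the effect of theta lifting on cuspidal multiplicities, and finds that every positive integer is such a multiplicity.
\end{abstract}
\maketitle

\section*{Introduction}

The subject of this article is the non-vanishing of the global theta lift to a prescribed quaternionic skew-Hermitian space. Let $D$ be a quaternion division algebra over a number field, ramified at $d$ places, and put $N=2^{d-2}$. A nonzero skew-Hermitian space $V$ over $D$ is locally isometric to exactly $N$ spaces, which form its genus. Thus the Witt towers come in families of $N$ which no local invariant can tell apart. Let $W$ be a Hermitian space of dimension $n$ and let $\pi$ be an irreducible space of cusp forms on its isometry group $G(W)$. Let $m$ be the least dimension in which $\pi$ has a nonzero lift to some tower of a given family. We show that if $m>n$, then the first occurrence is $m$ in all the towers. If $m\le n$, then in each tower it is
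\[
m\qquad\text{or}\qquad 2n+2-m
\]
(Thm.~\ref{thm:cons}). There is a similar relation in the opposite direction (Thm.~\ref{thm:back}).

Which alternative holds depends on how $\pi$ is embedded in the cusp forms, and Thm.~\ref{thm:mult} describes the dependence. Suppose $0<m\le n$. Let $M(\pi)$ be the cuspidal multiplicity space of $\pi$, let $\sigma$ be the abstract lift in dimension $m$, and let $M_V(\sigma)$ be its cuspidal multiplicity space on $G(V)$. If $\sigma$ does not occur before $W$ in the tower of $W$, then theta lifting gives an orthogonal decomposition $M(\pi)\cong\bigoplus_V M_V(\sigma)$ indexed by the genus. Otherwise $\sigma$ has a first occurrence $\tau$ in dimension $2m-n$, and there is an exact sequence
\[
0\to M(\pi)\to\bigoplus_V M_V(\sigma)\to M(\tau)\to0 .
\]
In both cases an embedding lifts to $V$ exactly when its $V$-component is nonzero, and such an embedding exists exactly when $\sigma$ is cuspidal automorphic on $G(V)$. We also get the inner product formula for a single $V$. Iteration produces cuspidal multiplicities $N-1$, $N-2$, $N^2-3N+1,\dots$. For $d=4$ all positive integers arise (Cor.~\ref{cor:all}).

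The non-vanishing problem goes back to Rallis. Criteria in terms of $L$-functions and local conditions are due to Kudla and Rallis \cite{KR1}, M\oe glin \cite{Mo}, Gan, Qiu and Takeda \cite{GQT} and Yamana \cite{Y2}. The work of Yamana \cite{Y1,Y2} covers quaternionic pairs and is the closest to ours. For $m\le n$ his inner product formula evaluates a sum over the genus, so it decides whether the lift to \emph{some} member of the genus is nonzero. Li \cite{Li3} used the failure of the Hasse principle to produce large discrete multiplicities in the stable range, and Yasuda \cite{Ya} obtained lower bounds for multiplicities on inner forms of $\Sp_4$. For $n=1$ the multiplicities were computed by Labesse and Langlands \cite{LL}. The local conservation relation is due to Kudla and Rallis \cite{KR2} and Sun and Zhu \cite{SZ}. It compares distinct local towers, whereas our towers agree at every place.

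The proof starts from M\oe glin's method \cite{Mo} of lifting back to a large space and descending the tower, which was extended by Jiang and Soudry \cite{JS} and Wu \cite{Wu}. Their conclusion, that the first occurrence lifts back to $\pi$, is false for an individual $V$ (Remark~\ref{rmk:false}), but it survives for the sum over the genus. To separate the terms of this sum we prove two identities (Prop.~\ref{prop:key}). The main one says that the trivial representation of $G(W)$ has zero regularised lift to a space of dimension $2n$ which is hyperbolic locally but not globally. It plays the part that the trivial representation plays in the local argument of \cite{KR2}. Each identity is proved in one critical dimension, and the tower property and a limiting argument carry it to lower dimensions. No endoscopic classification is used.

\section{Notation}

Let $F$ be the number field, $\A$ its adele ring and $\psi$ a nontrivial character of $F\backslash\A$. Let $\nu$ be the reduced norm. Since $d$ is even, $N=1$ or $N\ge4$.

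A \emph{space} is a nondegenerate Hermitian or skew-Hermitian space over $D$ with its canonical involution. Dimensions are taken over $D$. The letter $W$ denotes a Hermitian space of dimension $n$, and $V$ a skew-Hermitian space of dimension $m$. The letter $Y$ denotes a space of either type, and then $X$ and $Z$ have the other type. We write $G(Y)$ for the isometry group and $[G(Y)]=G(Y)(F)\backslash G(Y)(\A)$. Where $D$ splits, $G(W)$ is $\Sp_{2n}$ and $G(V)$ is a full orthogonal group in $2m$ variables. Put
\[
\lambda(W)=n,\qquad\lambda(V)=m-1 .
\]

Let $Y^-$ be $Y$ with the form negated. Let $Y_a=\ell_a^+\oplus Y\oplus\ell_a^-$ be $Y$ with $a$ hyperbolic planes added, and let $Y_{-a}$ be $Y$ with $a$ planes removed, if this is possible. The stabiliser $Q_a\subset G(Y_a)$ of $\ell_a^+$ has Levi factor $\GL_a(D)\times G(Y)$, unipotent radical $R_a$, and
\begin{equation}\label{eq:delta}
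\delta_{Q_a}^{1/2}=|\nu|^{\lambda(Y_a)-a+1/2}.
\end{equation}
An element of a Siegel set of $G(Y)$ has the form $h=yc$. Here $c$ lies in a compact set and $y$ has positive real coordinates $y_1\gg\dots\gg y_r\gg1$, where $r$ is the Witt index. We put $\|h\|=y_1$, or $\|h\|=1$ if $r=0$.

Hermitian spaces satisfy the Hasse principle, and the genus of a nonzero $V$ has exactly $N$ classes \cite[Ch.~10]{Sc}. By Witt cancellation it follows that, for $V\neq0$,
\begin{equation}\label{eq:genus}
V'\mapsto V'\oplus V''\ \text{ maps the genus of $V$ bijectively to that of $V\oplus V''$.}
\end{equation}
So the skew-Hermitian Witt towers fall into \emph{families} of $N$ locally equal towers. The spaces of a given positive dimension in a family, if there are any, form a genus with one member in each tower. The zero space lies in one tower only, and the other towers of its family begin with anisotropic planes.

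We fix adelic isometries between the members of each genus, and use them to identify their adelic groups. Every $[G(Y)]$ is given volume $1$. These measures are preserved by adelic isometries, because Tamagawa measures are preserved and $G(V)^0$ has Tamagawa number $2$ for all $V\ne0$ \cite{We}.

For an irreducible unitary representation $\rho$ of $G(Y)(\A)$, let $M_Y(\rho)$ be the space of homomorphisms from $\rho$ to the cusp forms on $G(Y)$. It is a finite-dimensional Hilbert space, with $\|\iota f\|=\|\iota\|\,\|f\|$. We work with smooth vectors. Whenever Eisenstein series or exponents are used, the vectors are taken finite under compatible maximal compact subgroups; this suffices by density.

\section{Weil Representation}

\subsection{Mixed Model}\label{sec:mixed}

Let $\omega=\omega_{Y,Z}$ be the Weil representation of $G(Z)(\A)\times G(Y)(\A)$ attached to $\psi$, with Kudla's splittings \cite{Ku2}. Let $\theta$ be its theta functional and put $\theta(g,h,\phi)=\theta(\omega(g,h)\phi)$. Orthogonal sums correspond to tensor products, and $\omega_{Y,Z^-}=\overline{\omega}_{Y,Z}$. Both statements respect the theta functionals.

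The representation $\omega_{Y_a,Z}$ is realised on Schwartz functions from $Z_\A^a$ to $\omega_{Y,Z}$, with $\theta(\phi)=\sum_{x\in Z^a}\theta(\phi(x))$; see \cite{MVW,Ku2}. For $g\in G(Z)(\A)$, $h\in G(Y)(\A)$ and $p\in\GL_a(D_\A)$ we have
\begin{equation}\label{eq:mixed}
\begin{split}
(\omega(g,h)\phi)(x)&=\omega(g,h)\bigl(\phi(g^{-1}x)\bigr),\\
(\omega(p)\phi)(x)&=\chi_Z(\nu(p))\,|\nu(p)|^{\dim Z}\phi(xp).
\end{split}
\end{equation}
Here $\chi_Z$ is the quadratic discriminant character, which is trivial if $Z$ is Hermitian. The group $R_a$ is an extension of $\Hom_D(\ell_a^-,Y)$ by a central subgroup $C_a$, whose characters are indexed by $a\times a$ Gram matrices. The subgroup $C_a$ acts on $\phi(x)$ by the character indexed by $(x,x)$. An element $\mu\in\Hom_D(\ell_a^-,Y)$ acts on $\phi(x)$ by the Heisenberg translation $\mu(x)\in Y\otimes Z$. In particular $R_a$ does not change $\phi(0)$.

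The space $Z\oplus Z^-$ is hyperbolic. In the model $\cS(Y_\A^{\dim Z})$ attached to the diagonal one has \cite{Li2}
\begin{equation}\label{eq:zero}
(\phi_1\otimes\overline{\phi}_2)(0)=\langle\phi_1,\phi_2\rangle .
\end{equation}

The splittings are defined place by place. So our isometry $V_\A\cong V'_\A$ induces a unitary isomorphism $\omega_{V,W}\cong\omega_{V',W}$ compatible with the Heisenberg groups, which is unique up to a scalar. We fix it for anisotropic $W$ and extend it along the tower of $W$ by the mixed model. We then regard $\omega_{V,W}$ as one representation with $N$ theta functionals. By \eqref{eq:zero}, the induced identification for $W_a\oplus W^-$ is the obvious one, $\cS(V_\A^{n+a})\cong\cS(V_\A'^{\,n+a})$.

\subsection{Local Correspondence}\label{sec:local}

We use three local results.

(L1) \emph{Howe duality} \cite{Ho,GT,GS}. For irreducible $\rho_v$ there is at most one irreducible $\rho_v'$ with $\Hom(\omega_v,\rho_v\otimes\rho_v')\ne0$, and this space is then a line. At a finite place the full theta lift of $\rho_v$ has finite length \cite{Ku1,MVW}.

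(L2) \emph{Unramified correspondence} \cite{Ra1,MVW}. Let $v$ be an odd finite place where $\psi$ is unramified, with residue field of order $q$. Write $[b]$ for the multiset $\{q^{(b-1)/2},q^{(b-3)/2},\dots,q^{(1-b)/2}\}$. If they exist, the irreducible lifts of the trivial representation from $\Sp_{2l}$ to $\rO(k,k)$, for $k>l$, and from $\rO(l,l)$ to $\Sp_{2k}$, for $k\ge l\ge1$, are spherical. Their Satake parameters are respectively
\[
[2l+1]+[2k-2l-1]\qquad\text{and}\qquad[2l-1]+[1]+[2k-2l+1].
\]

(L3) \emph{Stable range} \cite{Li1}. Suppose $2l<k$ in the first case and $2l\le k$ in the second. Then these lifts exist and are unitary. Their spectral measure on the Siegel unipotent radical is carried by the orbit of Gram matrices of rank $2l$, and is quasi-invariant there.

\section{Tower Property}

For a cusp form $f$ on $G(Z)$ and $\phi\in\omega_{Y,Z}$ put
\[
\theta_\phi(f)(h)=\int_{[G(Z)]}\theta(g,h,\phi)\overline{f(g)}\,dg .
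\]
The same notation is used in the other direction, so that for cusp forms $f$ and $\xi$
\begin{equation}\label{eq:adj}
\langle\theta_\phi(f),\xi\rangle=\langle\theta_\phi(\xi),f\rangle .
\end{equation}
The \emph{lift} of $\iota\in M_Z(\rho)$ to $Y$ is the span of the functions $\theta_\phi(\iota f)$. A zero lift counts as cuspidal. The next statement is Rallis' tower property \cite{Ra2}. We check it over $D$ with the mixed model, as Wu \cite{Wu} does for unitary groups.

\begin{prop}\label{prop:tower}
Let $f$ be a cusp form on $G(Z)$ and let $0\ne\iota\in M_Z(\rho)$.
\begin{enumerate}
\item For $\phi\in\omega_{Y_a,Z}$, the constant term of $\theta_\phi(f)$ along $Q_a$ at $(p,h)$ is
\[
\chi_Z(\nu(p))\,|\nu(p)|^{\dim Z}\,\theta_{\phi(0)}(f)(h).
\]
\item In each tower $\iota$ has a first occurrence. The lift is cuspidal there, and is not cuspidal at any later stage.
\item Suppose that the lift of $\iota$ to $Y_{-j}$ vanishes for $j>r$. If $r=0$ or $\dim Z+r\le\lambda(Y)$, then the lift to $Y$ is square integrable. More precisely, for $\xi$ in it, $|\xi(h)|^2\|h\|^\epsilon$ is integrable on Siegel sets for some $\epsilon>0$.
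\end{enumerate}
\end{prop}

\begin{proof}
(1) Integration over $[C_a]$ leaves the $x\in Z^a$ whose span $L$ is isotropic. As $\mu$ varies, $\mu(x)$ fills $Y\otimes L$. In the mixed model of $\omega_{Y,Z}$ attached to $L$ this group acts by characters, so the remaining integration replaces $\theta(\phi(x))$ by $\theta(\phi(x)(0))$. The unipotent radical of the stabiliser of $L$ in $G(Z)$ fixes $x$ and does not change values at $0$. Now unfold the $G(Z)(F)$-orbit of $L$, as we may since $f$ decreases rapidly. For $L\neq0$ a constant term of $f$ appears as an inner integral. So only $x=0$ contributes, and \eqref{eq:mixed} gives the formula.

(2) By (1) it suffices to find one nonzero lift. Take $a=\dim Z$ and a basis $x$ of $Z$. The Fourier coefficient of $\theta_\phi(f)$ indexed by $(x,x)$ is $\int_{G(Z)(\A)}\theta(g,1,\phi(g^{-1}x))\overline{f(g)}\,dg$. If $f\neq0$, this is nonzero for a suitable $\phi$ of small support.

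(3) By (1) and \eqref{eq:delta}, the constant term along $Q_j\subset G(Y)$ vanishes for $j>r$. For $1\le j\le r$ its normalised central exponent is $\dim Z-\lambda(Y)+j-\frac12<0$. Apply \cite[I.4.1 and I.4.11]{MW}. The strict inequality leaves room for $\epsilon$.
\end{proof}

\section{Regularised Siegel-Weil Formula}

\subsection{Regularisation}

We regularise theta integrals by a Hecke operator, following \cite{KR1,Ic}. The space $X$ need not be hyperbolic.

\begin{lemma}\label{lem:alpha}
Suppose $\dim X\ge2\lambda(Y)$. For infinitely many finite places $v$, the spherical Hecke algebra of $G(Y)(F_v)$ contains an element $\alpha_v$ of total mass $1$ with the following property. For all $\Phi\in\omega_{Y,X}$, the function $\theta(u,h,\alpha_v\Phi)$ decreases rapidly in $h\in[G(Y)]$, with bounds of moderate growth in $u\in G(X)(\A)$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is isotropic, and use the mixed model for $Y=(Y_{-1})_1$. Choose $v$ so that $D$ and $G(Y)$ split and $\chi_X$ is trivial at $v$. The map $\Phi_v\mapsto\bigl(h\mapsto(\omega(h)\Phi_v)(0)\bigr)$ takes values in a representation induced from $Q_1(F_v)$. By \eqref{eq:mixed} and \eqref{eq:delta}, the factor $\GL_2(F_v)$ acts on the normalised inducing representation by a character with exponents $e-1$ and $e$, where $e=\dim X-\lambda(Y)+1$. Hence the induced representation is killed by the Hecke operator with Satake transform
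\[
\prod_i\bigl(z_i+z_i^{-1}-q^e-q^{-e}\bigr).
\]
The trivial representation has exponents of size at most $\lambda(Y)<e$. So a multiple $\alpha_v$ of this operator has mass $1$, and $(\omega(u,h)\alpha_v\Phi)(0)=0$ for all $u$ and $h$.

Let $h=yc$ lie in a Siegel set, and let the finite part of $u$ lie in a compact set. By \eqref{eq:mixed} and the moderate growth of $\omega_{Y_{-1},X}$,
\begin{equation}\label{eq:decay}
|\theta(u,h,\alpha_v\Phi)|\ll(\|u\|\,\|h\|)^{b}\sum_{0\ne x\in X}\mathfrak p\Bigl((\omega(c)\alpha_v\Phi)(u^{-1}x\,\|h\|)\Bigr).
\end{equation}
Here $\|u\|$ is a matrix norm, and the exponent $b$ and the continuous seminorm $\mathfrak p$ are fixed. The lemma follows.
\end{proof}

For $\dim X\geq 2\lambda(Y)$ define
\[
I_Y(\Phi)=\int_{[G(Y)]}\theta(1,h,\alpha_v\Phi)\,dh .
\]
The $\alpha_v$ commute with one another and preserve integrals. So $I_Y$ is independent of $v$ and equals the ordinary theta integral when that converges absolutely. It is continuous and $G(X)(F)$-invariant. It is also $G(Y)(\A)$-invariant, since a given element is integral at almost all $v$.

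\begin{lemma}\label{lem:exchange}
Let $f_j$ be finitely many cusp forms on groups $G(Z^{(j)})$, where the $Z^{(j)}$ lie in one genus. Suppose that $\xi=\sum_j\theta_{\phi_j}(f_j)$ is cuspidal on $G(Y)$. If $\dim Z+\dim Z^{(j)}\ge2\lambda(Y)$, then for $\phi\in\omega_{Y,Z}$
\[
\theta_\phi(\xi)(g')=\sum_j\int_{[G(Z^{(j)})]}I_Y\bigl(\omega(g')\phi\otimes\overline{\omega(g)\phi_j}\bigr)f_j(g)\,dg .
\]
\end{lemma}

\begin{proof}
The left side is the integral of $h\mapsto\theta(g',h,\phi)\overline{\xi(h)}$. Apply $\alpha_v$ to this function, which does not change its integral. Then Lemma~\ref{lem:alpha} allows us to interchange the integrals in each summand.
\end{proof}

Let $\phi'\in\cS(Y_\A^a)$ with $\phi'(0)=1$. For real $t\ge1$ put $\phi'_t(x)=\phi'(xt)$ and $\Theta_t(h)=\sum_{x\in Y^a}\phi'_t(h^{-1}x)$. Then $\Theta_t\to1$ pointwise as $t\to\infty$, and on Siegel sets
\begin{equation}\label{eq:Theta}
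\Theta_t(h)\ll\max(1,\|h\|/t)^{b'}
\end{equation}
for some $b'$, uniformly in $t$.

\begin{lemma}\label{lem:limit}
For $i=1,2$ let $f_i$ be a cusp form on $G(Z^{(i)})$, and suppose that $\xi_i=\theta_{\phi_i}(f_i)$ is square integrable on $[G(Y)]$ as in Prop.~\ref{prop:tower}(3). If $\dim Z^{(1)}+\dim Z^{(2)}+2a\ge2\lambda(Y)$, then
\[
\langle\xi_1,\xi_2\rangle=\lim_{t\to\infty}\iint I_Y\bigl(\phi_t'\otimes\omega(g_1)\phi_1\otimes\overline{\omega(g_2)\phi_2}\bigr)\overline{f_1(g_1)}f_2(g_2)\,dg_1\,dg_2 .
\]
\end{lemma}

\begin{proof}
The double integral is the integral over $[G(Y)]$ of $\Xi_t=\alpha_v(\Theta_t\xi_1\overline{\xi}_2)$, and $\Xi_t\to\alpha_v(\xi_1\overline{\xi}_2)$ pointwise. It remains to find an integrable majorant on a Siegel set. Fix a small $\eta>0$.

If $\|h\|\le t^{1+\eta}$, then \eqref{eq:Theta} gives $\Theta_t(h)\ll\|h\|^{\eta b'}$. Since $\Xi_t$ is a fixed finite combination of translates of $\Theta_t\xi_1\overline{\xi}_2$, Prop.~\ref{prop:tower}(3) provides a majorant in this region.

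If $\|h\|>t^{1+\eta}$, apply \eqref{eq:decay} to $\Phi=\phi'\otimes\omega(g_1)\phi_1\otimes\overline{\omega(g_2)\phi_2}$, with $u$ the scalar $t\in\GL_a(D_\A)$. The seminorms of $\Phi$ grow moderately in $g_1$ and $g_2$, and this is absorbed by $f_1$ and $f_2$. Thus for every $B$
\[
\Xi_t(h)\ll_B(t\|h\|)^b(\|h\|/t)^{-B}\le\|h\|^{2b-B\eta/(1+\eta)},
\]
which is bounded once $B$ is large.
\end{proof}

\subsection{The Critical Dimension}

\begin{prop}\label{prop:key}
\leavevmode
\begin{enumerate}
\item Let $X$ be skew-Hermitian of dimension $2n$, locally hyperbolic but not hyperbolic. Then $I_W=0$ on $\omega_{W,X}$.
\item Let $m\ge1$ and let $X$ be the hyperbolic Hermitian space of dimension $2m-2$. Then the functional $I_V$ on $\cS(V_\A^{m-1})$ is the same for all $V$ in a genus.
\end{enumerate}
\end{prop}

\begin{proof}
We treat both parts together. Let $Y=W$ and $J=I_W$ in (1). Let $Y=V$ and $J=I_V-I_{V'}$ in (2). Put $l=\dim Y$. By \eqref{eq:genus} we have $X=(X^0)_{l-1}$, where $X^0$ is an anisotropic, locally hyperbolic plane in (1) and $X^0=0$ in (2). The functional $J$ is invariant under $G(X)(F)\times G(Y)(\A)$, and we must show that it vanishes. Fix $v$ as in (L2) such that $D$, $G(X)$ and $G(Y)$ split at $v$. Let $\Pi$ be the space of $G(Y)(F_v)$-coinvariants of $\omega_v$. By (L1) it has finite length and a unique irreducible quotient $\Pi_0$.

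Step 1. Suppose $l=1$. Part (2) is then trivial. In (1), $\Pi_0$ is the trivial representation of $\rO(2,2)$, by (L2). Fix the component of $\Phi$ away from $v$. The functions $u\mapsto J(\omega(u)\Phi)$ form a quotient of $\Pi$. They live on the compact space $[G(X)]$, so this quotient is unitary and hence semisimple. It is therefore $0$ or $\Pi_0$. Thus $J$ is invariant under $G(X)(F_v)$. By strong approximation it is invariant under $\Spin(X)(\A)$.

Now let $w$ be a place where $D$ ramifies. As $X_w$ is hyperbolic, $\omega_w=\cS(D_w)$, and $G(X)(F_w)$ contains a copy of $\SL_2(F_w)$ which lifts to the spin group. Its upper unipotent elements multiply $\Phi(x)$ by the characters $\psi_w(z\nu(x))$, $z\in F_w$. Since $\nu$ is anisotropic, an invariant distribution is supported at $0$. But $\mathrm{diag}(z,z^{-1})$ sends $\Phi(x)$ to $|z|^2\Phi(xz)$, and this action fixes no nonzero distribution supported at $0$. So $J=0$.

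Step 2. Suppose $l\ge2$. Expand $J=\sum_\beta J_\beta$ along $[C_{l-1}]$. We claim that $J_\beta=0$ for nondegenerate $\beta$. By continuity we may assume that $\Phi$ has compact support as a function on $Y_\A^{l-1}$, and then so does $\alpha_v\Phi$. If $Y$ does not represent $\beta$, the $\beta$-th coefficient of $I_Y$ is zero. Otherwise the $x\in Y^{l-1}$ with $(x,x)=\beta$ form one orbit, by Witt's theorem. The stabiliser is $G(x^\perp)$, which is anisotropic because $x^\perp$ is a line. The coefficient is then the absolutely convergent integral
\begin{equation}\label{eq:coeff}
\int_{G(x^\perp)(\A)\backslash G(Y)(\A)}\int_{[G(x^\perp)]}\theta\bigl(1,h_1,(\omega(h)\alpha_v\Phi)(x)\bigr)\,dh_1\,dh .
\end{equation}

In case (1) we have $\omega_{W,X^0}=\omega_{x^\perp,X^0}\otimes\omega_{\langle x\rangle,X^0}$, and $h_1$ acts on the first factor. So the inner integral vanishes by Step 1.

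In case (2), \eqref{eq:genus} applied to $x^\perp$ shows that $V$ represents $\beta$ if and only if $V'$ does. The expression \eqref{eq:coeff} is the integral of $\alpha_v\Phi$ over the adelic tuples with Gram matrix $\beta$. The measure is the quotient of the normalised measures, which adelic isometries preserve. So the coefficients of $I_V$ and $I_{V'}$ agree.

Step 3. Let $\varphi$ be a locally constant function of compact support on the set of nondegenerate characters of $C_{l-1}(F_v)$. Let $e_\varphi$ be convolution by its Fourier transform, so that $J_\beta\circ e_\varphi=\varphi(\beta)J_\beta$. By Step 2, $J\circ e_\varphi=0$. Put
\[
\Omega=\{\Phi_v\in\omega_v: J(\Phi_v\otimes\Phi^v)=0\text{ for all }\Phi^v\}.
\]
This space is stable under $G(X)(F)$, hence under $G(X)^0(F_v)$ by weak approximation. It contains $\sum_\varphi e_\varphi\omega_v$. That subspace is stable under $G(X^0)(F_v)$, which meets every component of $G(X)(F_v)$. Hence $\Omega$ contains the $G(X)(F_v)$-module generated by the $e_\varphi\omega_v$. If $J\ne0$, then $\Pi$ has a nonzero quotient killed by all the $e_\varphi$, and so they all kill $\Pi_0$.

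By (L2) the Satake parameter of $\Pi_0$ is $[2l+1]+[2l-1]$ in case (1) and $[2l-1]+[1]+[2l-3]$ in case (2). By (L2) again, $\Pi_0$ is also the lift of the trivial representation of $\Sp_{2l-2}$, respectively of $\rO(l-1,l-1)$. So by (L3) its spectrum is an orbit of matrices of rank $2l-2$. Restriction to $C_{l-1}(F_v)$ amounts to taking a principal block of size $2l-2$, and this block is nondegenerate on a nonempty open part of the orbit. Thus some $e_\varphi$ acts nontrivially on $\Pi_0$. Therefore $J=0$.
\end{proof}

\subsection{Eisenstein Series}

Let $X$ be hyperbolic of dimension $2k$, with Siegel parabolic subgroup $P$. Extend $|\nu|$ from $P(\A)$ to a function $|a(u)|$ on $G(X)(\A)$ by the Iwasawa decomposition. For $\Phi\in\cS(Y_\A^k)$ put
\[
\cF(u,s)=|a(u)|^s(\omega(u)\Phi)(0),\qquad E(u,s,\Phi)=\sum_{\gamma\in P(F)\backslash G(X)(F)}\cF(\gamma u,s).
\]
We need Yamana's Siegel-Weil formula only for large $k$.

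\begin{thm}[Yamana \cite{Y1}]\label{thm:SW}
Suppose $0<\dim Y<k$. Then $E(u,s,\Phi)$ is holomorphic at $s=0$, and
\[
\sum_{Y'}I_{Y'}(\omega(u)\Phi)=c\,E(u,0,\Phi),
\]
where $Y'$ runs over the genus of $Y$. The constant $c\neq0$ depends only on $k$ and the genus.
\end{thm}

\begin{rmk}
The regularised integral of \cite{Y1} is a $G(Y)(\A)$-invariant extension of the convergent one. Evaluating it on $\alpha_v\Phi$ shows that it is our $I_Y$.
\end{rmk}

\section{Theta Correspondence}

\subsection{Doubling Method}

The unfolding in the next lemma is that of \cite{PSR}, in the form used in \cite{Mo,JS,Wu}. For us the essential point is that $T$ does not depend on the automorphic realisation.

\begin{lemma}\label{lem:doubling}
Let $k=\dim Z+a\ge\lambda(Y)$ and $\Phi\in\omega_{Y,Z_a\oplus Z^-}$. Let $\rho$ be an irreducible representation of $G(Z)(\A)$. There is an operator $T$ on $\rho$ such that, for all $\iota\in M_Z(\rho)$ and $f\in\rho$, the constant term along $Q_a$ of
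\[
\cE(g')=\sum_{Y'}\int_{[G(Z)]}I_{Y'}(\omega(g',g)\Phi)\,\iota f(g)\,dg
\]
restricts to $\iota(Tf)$ on $G(Z)(\A)$. Here $Y'$ runs over the genus of $Y$. The same $T$ serves for every member of the genus of $Z$.
\end{lemma}

\begin{proof}
The case $Y=0$ is clear. Suppose first that $k>\dim Y>0$. By Thm.~\ref{thm:SW} we may replace the sum of the $I_{Y'}$ by the Eisenstein series. Let $\operatorname{Re}s$ be large. The orbits of $G(Z_a)\times G(Z)$ on maximal isotropic subspaces $L$ are classified by $\dim(L\cap Z^-)$. If $L\cap Z^-\ne0$, the unipotent radical of its stabiliser in $G(Z)$ preserves $L$, and the orbit contributes zero by cuspidality. The remaining orbit gives
\[
\sum_{\gamma\in Q_a(F)\backslash G(Z_a)(F)}\cF^f(\gamma g'),\qquad\cF^f(g')=\int_{G(Z)(\A)}\cF((g',g),s)\,\iota f(g)\,dg .
\]
Since $\cF$ is left invariant under the diagonal $G(Z)(\A)$, the function $\cF^f(g_0g')$ is cuspidal in $g_0\in G(Z)(\A)$.

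Take the constant term along $Q_a$. The cosets $\gamma$ correspond to isotropic subspaces $\ell\subset Z_a$ of dimension $a$. By cuspidality, $\ell$ contributes only if $\ell_a^+\cap\ell^\perp\subset\ell$. Such an $\ell$ is $R_a(F)$-conjugate to a subspace of $\ell_a^+\oplus\ell_a^-$. So the contributing $R_a(F)$-orbits have representatives $\gamma\in G(\ell_a^+\oplus\ell_a^-)(F)$, which commute with $G(Z)$. The constant term at $pg_0$, for $p\in\GL_a(D_\A)$, is therefore
\[
\int_{G(Z)(\A)}\Bigl(\sum_\gamma\int\cF((\gamma rp,g),s)\,dr\Bigr)\,\iota f(g_0g)\,dg ,
\]
where $r$ runs over $(R_a\cap\gamma^{-1}Q_a\gamma)(\A)\backslash R_a(\A)$. This has the form $\iota(T(p,s)f)(g_0)$ for a convolution operator $T(p,s)$. By \eqref{eq:zero} its kernel depends only on $\Phi$ and the adelic spaces. For fixed $f$, the vector $T(p,s)f$ stays in a finite-dimensional subspace of $\rho$, by admissibility. Hence the statement persists under continuation to $s=0$.

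For general $k$ choose $b$ with $k+b>\dim Y$, and $\phi'\in\cS(Y_\A^b)$ with $\phi'(0)=1$. Let $\cE'$ be the function on $G(Z_{a+b})(\A)$ attached to $\phi'\otimes\alpha_v\Phi$. For $g'\in G(Z_a)(\A)$ and a real scalar $t\in\GL_b(D_\A)$, the theta integrals in $\cE'(tg')$ converge absolutely by Lemma~\ref{lem:alpha}. By \eqref{eq:Theta} and dominated convergence,
\[
\cE(g')=\lim_{t\to\infty}|\nu(t)|^{-\dim Y}\cE'(tg'),
\]
locally uniformly in $g'$. In this limit we may replace $\cE'$ by its constant term along $Q_b$, since the difference decreases rapidly in $t$ \cite[I.2]{MW}. Now take the constant term along $Q_a$. On the right we obtain an average, over a compact set of $p\in\GL_{a+b}(D_\A)$, of the constant term of $\cE'$ along $Q_{a+b}$. The first case applies to this, and the limit takes place in a finite-dimensional subspace of $\rho$. This gives $T$.
\end{proof}

From now on $\pi$ is an irreducible representation of $G(W)(\A)$, and $\sigma$ is one of $G(V)(\A)$ with $m>0$. Sums over $V$ run over a genus. Put
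\[
M(\pi)=M_W(\pi),\qquad M(\sigma)=\bigoplus_VM_V(\sigma).
\]
We write $\theta^V_\phi$ to show which theta functional is used. The \emph{lift} of $x=(x_V)\in M(\sigma)$ to $W$ is the span of the functions $\sum_V\theta^V_\phi(x_V\xi)$ with $\xi\in\sigma$. By Prop.~\ref{prop:tower}(1) and the conventions of Sec.~\ref{sec:mixed}, it is cuspidal exactly when the earlier lifts of $x$ in the tower vanish.

\begin{prop}\label{prop:inv}
Given $\phi_1,\phi_2\in\omega_{V,W}$, there are operators $T$ on $\pi$ and $T'$ on $\sigma$ with the following properties.
\begin{enumerate}
\item If $\iota\in M(\pi)$ has cuspidal lift to every $V$ in the genus, then
\[
\sum_V\theta^V_{\phi_1}\theta^V_{\phi_2}(\iota f)=\iota(Tf).
\]
\item If $m>n$ and $\iota$ has cuspidal lift to one $V$, then $\theta^V_{\phi_1}\theta^V_{\phi_2}(\iota f)=N^{-1}\iota(Tf)$.
\item If $x\in M_V(\sigma)$ has cuspidal lift to $W$, then $\theta^V_{\phi_1}\theta^V_{\phi_2}(x\xi)=x(T'\xi)$.
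\item If $m\le n$ and $x\in M(\sigma)$ has cuspidal lift to $W$, then for every $V$
\[
\theta^V_{\phi_1}\Bigl(\sum_{V'}\theta^{V'}_{\phi_2}(x_{V'}\xi)\Bigr)=x_V(T'\xi).
\]
\end{enumerate}
\end{prop}

\begin{proof}
For $T$ take $(Y,Z)=(V,W)$, and for $T'$ take $(Y,Z)=(W,V)$. Put $a=\max(0,\lambda(Y)-\dim Z)$ and choose $\phi'\in\cS(Y_\A^a)$ with $\phi'(0)=1$. Take the operator which Lemma~\ref{lem:doubling} attaches to $\Phi=\phi'\otimes\phi_1\otimes\overline{\phi}_2$.

By Prop.~\ref{prop:tower}(1), each left side is the constant term of the function on $G(Z_a)$ obtained by replacing $\phi_1$ with $\phi'\otimes\phi_1$. Compute that function by Lemma~\ref{lem:exchange}. In (1) and (3) it is $\cE$. In (2) the space $W_a\oplus W^-$ has dimension $2m-2$, so it is $N^{-1}\cE$ by Prop.~\ref{prop:key}(2). In (4) the space $V_a\oplus V'^-$ has dimension $2n$ and is locally hyperbolic. It is hyperbolic only for $V'=V$, so by Prop.~\ref{prop:key}(1) only that term remains.
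\end{proof}

\subsection{Main Theorems}

Fix a Hermitian tower and a family of skew-Hermitian towers. We first attach maps of multiplicity spaces to the first occurrences.

Suppose $M(\pi)\ne0$. Let $m(\pi)$ be the least dimension in which some $\iota\in M(\pi)$ has a nonzero lift to a space of the family. If $m(\pi)=0$, then $\pi$ is trivial and $M(\pi)=\C$. Otherwise all lifts in dimension $m(\pi)$ are cuspidal. Then \eqref{eq:adj} and Prop.~\ref{prop:inv}(1), with $\phi_1=\phi_2=\phi$, give
\begin{equation}\label{eq:sum}
\sum_V\|\theta^V_\phi(\iota f)\|^2=\|\iota\|^2\langle Tf,f\rangle .
\end{equation}
So every nonzero $\iota$ lifts to some $V$ of dimension $m(\pi)$. By (L1) there are an irreducible $\sigma$, an equivariant pairing $(\phi,f)\mapsto[\phi,f]\in\sigma$, and conjugate-linear maps $A_V\colon M(\pi)\to M_V(\sigma)$ such that
\[
\theta_\phi^V(\iota f)=(A_V\iota)[\phi,f].
\]
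By \eqref{eq:sum} we may scale the pairing so that $A=(A_V)\colon M(\pi)\to M(\sigma)$ is an isometry.

Conversely, let $\sigma$ be any representation with $M(\sigma)\neq0$. The same argument with Prop.~\ref{prop:inv}(3) shows that all nonzero elements of all the summands $M_V(\sigma)$ first occur in the same dimension $n(\sigma)$. The lift there is an irreducible representation $\tau$, and we get conjugate-linear isometries $B_V\colon M_V(\sigma)\to M(\tau)$. Put $Bx=\sum_VB_Vx_V$, so that the lift of $x\in M(\sigma)$ in dimension $n(\sigma)$ is $(Bx)(\tau)$. Parts (1) and (3) of Prop.~\ref{prop:inv} also give
\begin{equation}\label{eq:return}
\text{$A\iota$ lifts back to $\iota(\pi)$,}\qquad\text{$B_Vx_V$ lifts back to $x_V(\sigma)$ on $G(V)$.}
\end{equation}

\begin{thm}\label{thm:cons}
Let $0\ne\iota\in M(\pi)$ and $m=m(\pi)$.
\begin{enumerate}
\item If $m>n$, then $\iota$ first occurs in dimension $m$ in every tower of the family.
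\item If $m\le n$, then in each tower $\iota$ first occurs in dimension $m$ or $2n+2-m$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:back}
Let $\sigma$ be a representation of $G(V)(\A)$, where $\dim V=m>0$, and let $0\ne x\in M(\sigma)$.
\begin{enumerate}
\item If $n(\sigma)\ge m$, then $x$ first occurs in dimension $n(\sigma)$.
\item If $n(\sigma)<m$, then $x$ first occurs in dimension $n(\sigma)$ when $Bx\ne0$, and in dimension $2m-n(\sigma)$ when $Bx=0$.
\end{enumerate}
Let $K=M(\sigma)$ in the first case and $K=\ker B$ in the second. If $K\ne0$, let $\pi$ be the first occurrence of its nonzero elements. Then $m(\pi)=m$, and $A$ maps $M(\pi)$ onto $K$.
\end{thm}

\begin{thm}\label{thm:mult}
Suppose $m=m(\pi)>0$, and let $\sigma$ be the lift of $\pi$ in dimension $m$. Exactly one of the following holds.
\begin{enumerate}
\item $m>n$. Then every $A_V$ is bijective.
\item $m\le n$ and $n(\sigma)=n$. Then $A$ is bijective.
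\item $m<n$ and $n(\sigma)=2m-n$. Then the sequence
\[
0\to M(\pi)\xrightarrow{A}M(\sigma)\xrightarrow{B}M(\tau)\to0
\]
is exact.
\end{enumerate}
In all cases every $A_V$ is surjective. Thus some realisation of $\pi$ lifts to $V$ if and only if $\sigma$ occurs in the cusp forms on $G(V)$. Let $P_V$ be the orthogonal projection of $M(\pi)$ onto $(\ker A_V)^\perp$, and put $\kappa=\dim M(\sigma)/\dim M(\pi)$. Then for $\|\iota\|=1$
\begin{equation}\label{eq:ipf}
\|\theta_\phi^V(\iota f)\|^2=\frac{\|P_V\iota\|^2}{\kappa}\sum_{V'}\|\theta^{V'}_\phi(\iota f)\|^2 .
\end{equation}
\end{thm}

The sum on the right of \eqref{eq:ipf} is the quantity which Yamana's inner product formula \cite{Y2} expresses through the standard $L$-function of $\pi$.

\begin{cor}\label{cor:all}
Suppose $d\ge4$. Define $c_0=c_1=1$ and, for $i\ge1$,
\[
c_{2i}=Nc_{2i-1}-c_{2i-2},\qquad c_{2i+1}=c_{2i}-c_{2i-1}.
\]
For each $j\geq1$ there is a space of dimension $\lceil j^2/2\rceil$ whose isometry group has an irreducible representation of cuspidal multiplicity exactly $c_j$. The space is hyperbolic Hermitian for even $j$ and skew-Hermitian for odd $j$. If $d=4$, then $c_{2i}=2i+1$ and $c_{2i+1}=i+1$.
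\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:cons}]
Put $m'=m$ if $m>n$, and $m'=2n+2-m$ otherwise. In both cases $m'>n$. The lifts of $\iota$ in dimension $m'$ are square integrable, by Prop.~\ref{prop:tower}(3) with $r=0$ or $r=n+1-m$. Apply Lemma~\ref{lem:limit} with $Z^{(1)}=Z^{(2)}=W$ and $a=m'-1-n$. By Prop.~\ref{prop:key}(2), $\|\theta_\phi^V(\iota f)\|$ is the same for all $V$ of dimension $m'$ in the family. The lift is nonzero in one tower, hence in all of them. This proves (1) and the upper bound in (2).

Now let $m\le n$, and consider a tower in which $\iota$ does not occur in dimension $m$. We may assume $n>0$. Let $V^\sharp$ be the member of this tower of dimension $2n-m$. By \eqref{eq:return}, $\iota(\pi)$ contains a nonzero cusp form
\[
f=\sum_{V}\theta^{V}_{\phi}(\xi_{V}),
\]
where the $\xi_V$ are cusp forms and the spaces $V$ have dimension $m$ and lie in the \emph{other} towers. This also holds for $m=0$, with $f$ constant. Each $V^\sharp\oplus V^-$ has dimension $2n$ and is locally hyperbolic but not hyperbolic. By Lemma~\ref{lem:exchange} and Prop.~\ref{prop:key}(1), all lifts of $f$ to $V^\sharp$ vanish. As $\pi$ is irreducible, the lift of $\iota$ to $V^\sharp$ is zero. So the first occurrence in this tower is $2n+2-m$.
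\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:back}]
Let $W$ be the member of the tower of dimension $n=\max(n(\sigma),2m-n(\sigma))$. Then $n\ge m$.

Step 1. Every nonzero $x$ has a nonzero lift to $W$. Indeed, the lift of each nonzero $x_V$ is nonzero and square integrable, by Prop.~\ref{prop:tower}. For $V\ne V'$ the lifts of $x_V$ and $x_{V'}$ are orthogonal, by Lemma~\ref{lem:limit} with $a=n-m$ and Prop.~\ref{prop:key}(1). So they cannot cancel.

Step 2. The lift of $x$ to $W$ is cuspidal if and only if $x\in K$. This is clear except when $n(\sigma)<m$ and $Bx=0$. In that case put $y_V=B_Vx_V$, so that $\sum_Vy_V=0$. The operator $T'$ of Prop.~\ref{prop:inv}(3) is independent of $V$. Hence there are $\phi_1$, $f\in\tau$ and $0\ne\xi\in\sigma$ with
\[
\theta^V_{\phi_1}(y_Vf)=x_V\xi\qquad\text{for all }V .
\]
We have $\dim W_{-1}+n(\sigma)=2m-2$. So for $\phi\in\omega_{V,W_{-1}}$, Lemma~\ref{lem:exchange} gives
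\[
\sum_V\theta_\phi^V(x_V\xi)(g')=\sum_V\int I_V\bigl(\omega(g')\phi\otimes\overline{\omega(g)\phi_1}\bigr)\,y_Vf(g)\,dg .
\]
By Prop.~\ref{prop:key}(2), $I_V$ is independent of $V$, so the right side vanishes. Thus $x$ has zero lift to $W_{-1}$. Steps 1 and 2 prove (1) and (2).

Step 3. Suppose $K\neq0$. By Steps 1 and 2 and (L1), lifting to $W$ embeds $K$ in $M(\pi)$ for a single $\pi$. By Prop.~\ref{prop:inv}(4), a nonzero element of the image has cuspidal lift of type $\sigma$ to every $V$. By \eqref{eq:adj} these lifts are not all zero. So $m(\pi)=m$. By \eqref{eq:return} and Step 2, the injection $A$ takes values in $K$. Comparing dimensions, we find that it is onto $K$.
\end{proof}

For the remaining theorem we need to describe the late first occurrences.

\begin{lemma}\label{lem:late}
Suppose that some element of $M(\pi)$ has a nonzero cuspidal lift, isomorphic to $\sigma$, to a space of dimension greater than $n$. Then $n(\sigma)=n$, and the first occurrence of $\sigma$ is $\pi$. For each $V$ in the genus of that space, the image of $B_V$ consists of the $\iota\in M(\pi)$ whose lift to $V$ is cuspidal.
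\end{lemma}

\begin{proof}
Let $\iota\ne0$ have cuspidal lift to $V$. By Thm.~\ref{thm:cons} no first occurrence of $\iota$ exceeds $\dim V$, so this lift is nonzero. By (L1) it is $x(\sigma)$ for some $x\in M_V(\sigma)$. By Prop.~\ref{prop:inv}(2) and \eqref{eq:adj}, the lift of $x$ to $W$ is $\iota(\pi)$. Hence $n(\sigma)=n$, and $\iota$ is a multiple of $B_Vx$. The other inclusion is \eqref{eq:return}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
We show in each case that $A_VA_V^*=\kappa^{-1}$ for a scalar $\kappa>0$ independent of $V$. Then $A_V$ is surjective and $P_V=\kappa A_V^*A_V$, which gives \eqref{eq:ipf}. Moreover $\sum_VP_V=\kappa$, and taking traces identifies $\kappa$.

Let $m>n$. By Prop.~\ref{prop:inv}(2) we have $\|A_V\iota\|^2=N^{-1}\|\iota\|^2$. By Lemma~\ref{lem:late}, $B_V$ embeds $M_V(\sigma)$ in $M(\pi)$. So $A_V$ is bijective and $\kappa=N$.

Let $m\le n$. We argue by induction on $n$, and prove in addition that $1\le\kappa\le2$. By \eqref{eq:return}, $A\iota$ first occurs in dimension $n\ge m$. So Thm.~\ref{thm:back} leaves two possibilities. In the first, $n(\sigma)=n$ and $A$ is bijective, so that $\kappa=1$. In the second, $n(\sigma)=2m-n<m$ and the image of $A$ is $\ker B$. Then $N\ge4$, because $\ker B\neq0$ and each $B_V$ is injective.

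In this last case we claim that $BB^*=\sum_VB_VB_V^*$ is a scalar $\gamma\ge2$. Here $B_VB_V^*$ is the orthogonal projection onto the image of $B_V$. By \eqref{eq:return}, Lemma~\ref{lem:late} applies to $\tau$ and describes that image. By Thm.~\ref{thm:cons} for $\tau$ there are three cases.
\begin{itemize}
\item If $m(\tau)=m$, every $B_V$ is onto, and $\gamma=N$.
\item If $0<m(\tau)\le n(\sigma)$, the images of the $B_V$ are the kernels of the maps $A_{V'}$ attached to $\tau$, where $V'$ lies in the tower of $V$. By induction $\gamma=N-\kappa(\tau)\ge2$.
\item If $m(\tau)=0$, then $M(\tau)=\C$, and the image is nonzero for all but the hyperbolic $V$. So $\gamma=N-1$.
\end{itemize}
This proves the claim, and shows that $B$ is surjective. The projection $AA^*$ onto $\ker B$ is then $1-\gamma^{-1}B^*B$. Its diagonal blocks are $A_VA_V^*=1-\gamma^{-1}$. So $\kappa=\gamma/(\gamma-1)$, which lies in $(1,2]$.
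\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Since $N\ge4$, induction gives $2c_{2i+1}\ge c_{2i}>0$ and $c_{2i+2}\ge2c_{2i+1}$. So all the $c_j$ are positive. The numbers $n_j=\lceil j^2/2\rceil$ satisfy $n_{j+1}=2n_j-n_{j-1}$ for odd $j$, and $n_{j+1}=2n_j+2-n_{j-1}$ for even $j$.

Use the hyperbolic Hermitian tower and the family of a skew-Hermitian line. Let $\rho_0$ and $\rho_1$ be the trivial representations in dimensions $0$ and $1$. We construct $\rho_j$ in dimension $n_j$ so that its multiplicity on each member of the genus is $c_j$ and its earliest lift is $\rho_{j-1}$.

Let $j$ be odd, and take $\sigma=\rho_j$. Then $\dim\ker B\ge Nc_j-c_{j-1}>0$. So Thm.~\ref{thm:back} gives $\rho_{j+1}$ in dimension $n_{j+1}$, and Thm.~\ref{thm:mult}(3) shows that its multiplicity is $Nc_j-c_{j-1}$.

Let $j\geq2$ be even, and take $\pi=\rho_j$. Each $A_V$ is surjective, so its kernel has dimension $c_j-c_{j-1}>0$. By Thm.~\ref{thm:cons} the nonzero elements of this kernel have a first occurrence $\rho_{j+1}$ in dimension $n_{j+1}$ in the tower of $V$. Lemma~\ref{lem:late} identifies the multiplicity space of $\rho_{j+1}$ in that tower with $\ker A_V$, and shows that its earliest lift is $\rho_j$.
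\end{proof}

\begin{rmk}\label{rmk:false}
The multiplicity space of $\rho_2$ is the hyperplane $\sum_Vx_V=0$ in $\C^N$. The realisation $x$ first occurs in the tower of the line $V$ in dimension $1$ if $x_V\neq0$, and in dimension $5$ if $x_V=0$. So no criterion which depends only on the isomorphism class of $\pi$ can decide whether a given realisation lifts to a given $V$. Moreover, if $x_V\ne0$, the lift to $V$ consists of the constants, and their lift back to the hyperbolic plane is not cuspidal. Thus the involutive property of \cite{Mo,JS,Wu} fails for an individual $V$.
\end{rmk}

\begin{rmk}
As linear algebra, the two steps in the last proof are the reflection functors of \cite{BGP} for the quiver of $N$ subspaces of a vector space. That quiver is of affine type exactly when $N=4$. Accordingly the $c_j$ grow linearly for $d=4$ and exponentially for $d\ge6$.
\end{rmk}

\end{document}
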